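\documentclass[10pt,twocolumn,nofootinbib,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\begin{document}

\title{Spherical Accretion on a Schwarzschild-MOG Black Hole with the Vector Force: Exact Rates and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we solve steady spherical accretion onto a Schwarzschild--MOG black hole for a fluid that feels the repulsive vector force of Modified Gravity. Earlier treatments kept only the metric. We obtain the exact accretion rate for every value $\alpha\geq0$ of the MOG parameter and for a general causal, convex equation of state. For isothermal fluids and for polytropes with $1<\gamma\leq2$, the flow is unique and has one sonic point. We prove that the rate increases with $\alpha$ at fixed Keplerian mass and decreases with $\alpha$ at fixed ADM mass. Its ratio to the Schwarzschild rate lies in an explicit, optimal interval fixed by $\alpha$ and by the ratio of rest mass to enthalpy. For a cold polytrope the vector force cancels the enhancement if and only if $\gamma\leq5/3$. The ratio then tends to $1$, whereas the metric alone predicts $(1+\alpha)^2$.
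\end{abstract}

\maketitle

\section{Introduction}

Black holes (BHs) are now observed through gravitational waves \cite{LIGO} and through images of the gas around them \cite{EHT}. The rate at which they capture this gas depends on the law of gravity, so accretion offers a way to compare general relativity (GR) with its alternatives.

Moffat \cite{Moffat06} proposed Scalar-Tensor-Vector Gravity, or Modified Gravity (MOG), as an alternative to dark matter. It raises the gravitational constant to $G=G_N(1+\alpha)$, and it adds a repulsive vector field to which all massive particles couple. Moffat \cite{Moffat15} also found the Schwarzschild-MOG (SH-MOG) BH and noted that the two effects cancel for slow particles in a weak field. P\'erez et al.\ \cite{Perez} included the vector force in a study of thin accretion disks.

The theory of spherical accretion began with Bondi \cite{Bondi}. Michel \cite{Michel} extended it to GR and also considered electrically charged fluids. Petrich et al.\ \cite{PST} solved the ultra-stiff case exactly. Babichev et al.\ \cite{Babichev} and Ficek \cite{Ficek} studied neutral fluids on Reissner--Nordstr\"om metrics. Chaverra and Sarbach \cite{CS} proved existence and uniqueness of the neutral flow on static metrics close to Schwarzschild; their closeness condition fails for the SH-MOG metric when $\alpha\geq3$. Polytropes with $\gamma>5/3$ were treated on the Schwarzschild metric in \cite{CMS,RBS}. More recently, Barrero-Gonz\'alez and Cruz-Osorio \cite{BC} compared neutral flows on thirteen static spacetimes numerically.

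Spherical accretion onto the SH-MOG BH was first studied by John \cite{John}, who approximated the rate for a cold polytrope. Ahmed and Moughal \cite{AM} then analysed four isothermal fluids and concluded, from a plot for the ultra-stiff fluid, that the rate grows with $\alpha$. Both works use $\nabla_\nu T^{\mu\nu}=0$, which leaves out the vector force. In this study we include that force, which to our knowledge has not been done for spherical accretion in MOG. We construct the flow for a general equation of state (EoS) in Result~1, and we find the optimal range of the enhancement over GR in Result~2. In Result~3 we show that, for a cold gas with $\gamma\leq5/3$, the vector force removes the enhancement at leading order. The model of \cite{John,AM} is contained as the case of zero coupling. We use the signature $(-,+,+,+)$ and set $c=G_N=1$.

\section{Schwarzschild-MOG Black Hole}

The SH-MOG solution consists of the metric and vector potential \cite{Moffat15,Perez}
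\begin{gather}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\\
f=1-\frac{2(1+\alpha)M}{r}+\frac{\alpha(1+\alpha)M^2}{r^2},\\
\Phi_\mu dx^\mu=-\frac{Q}{r}\,dt,\qquad Q=\sqrt{\alpha}\,M .
\end{gather}
We take $\alpha\geq0$, so that $Q$ is real. From now on lengths are measured in units of $M$. With $\lambda=\sqrt{1+\alpha}$ we have
\begin{equation}
\Delta\equiv r^2f=(r-\lambda^2)^2-\lambda^2,\qquad r_\pm=\lambda^2\pm\lambda .
\end{equation}
In the advanced coordinate $t'=t+\int dr/f$ the metric is regular at the event horizon $r_+$. So is the potential, which is gauge equivalent to $-(Q/r)\,dt'$.

A particle of rest mass $m$ carries the charge $q=\sqrt\alpha\,m$ and obeys \cite{Moffat15,Perez}
\begin{equation}
m\,u^\nu\nabla_\nu u^\mu=qB^\mu{}_\nu u^\nu ,
\end{equation}
where $B_{\mu\nu}=\partial_\mu\Phi_\nu-\partial_\nu\Phi_\mu$. For a slow, distant particle the acceleration is $-(1+\alpha)/r^2+\alpha/r^2=-1/r^2$. Hence $M$ is the mass measured by Keplerian orbits, while the ADM mass of the metric is $(1+\alpha)M$.

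\section{General Equations for Spherical Accretion in MOG}

We consider a perfect test fluid with number density $n$, energy density $e$, pressure $p$ and enthalpy per particle $h=(e+p)/n$. Each particle carries the fixed charge $q$. The vector current is then conserved, as the field equation of a massless vector requires. With $T^{\mu\nu}=nhu^\mu u^\nu+pg^{\mu\nu}$, the equations of motion are
\begin{equation}\label{euler}
\nabla_\mu(nu^\mu)=0,\qquad \nabla_\nu T^{\mu\nu}=qnB^\mu{}_\nu u^\nu .
\end{equation}
The force is orthogonal to $u^\mu$, so entropy is conserved along the flow and the EoS reduces to a smooth positive function $h(n)$. We denote the sound speed by $a$ and put
\begin{equation}
a^2=\frac{d\ln h}{d\ln n},\quad X=\frac{a^2}{1-a^2},\quad H=\frac{h}{\sqrt{1-a^2}} .
\end{equation}
We call the EoS \emph{admissible} if
\begin{itemize}
\item[(E1)] $0<a<1$;
\item[(E2)] $dH/dn>0$;
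\item[(E3)] $h\to\infty$ as $n\to\infty$, and $n/h\to0$ as $n\to0$.
\end{itemize}
Condition (E2) is equivalent to $1-a^2+d\ln a/d\ln n>0$, the usual convexity condition of relativistic hydrodynamics \cite{Ibanez}. Isothermal fluids $p=ke$ with $0<k<1$ are admissible. So are polytropes $p\propto n^\gamma$ with $1<\gamma\leq2$, for which $h-m\propto n^{\gamma-1}$ and
\begin{equation}\label{poly}
a^2=(\gamma-1)(1-m/h).
\end{equation}

For a stationary flow, the $t$ component of (\ref{euler}) reads
\begin{equation}\label{stream}
u^\nu\partial_\nu(hu_t+q\Phi_t)=0 .
\end{equation}
Let the flow be radial, with $u^r=-u<0$, and let the fluid be at rest at infinity with density $n_\infty$ and enthalpy $h_\infty\geq m$. Then (\ref{euler}) integrates to
\begin{equation}\label{laws}
r^2nu=J,\qquad h\sqrt{f+u^2}=h_\infty\frac{x}{r},
\end{equation}
where $J$ is a constant and
\begin{equation}
x=r-b,\qquad b=\frac{qQ}{h_\infty}=\alpha\beta,\qquad \beta=\frac{m}{h_\infty}.
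\end{equation}
A cold gas has $\beta$ close to $1$, and a very hot gas has $\beta$ close to $0$. We treat $\beta\in[0,1]$ as a free coupling. The choice $\beta=0$ then gives the neutral model of \cite{John,AM} for any fluid. Note that $x>0$ for $r\geq r_+$.

By an \emph{accretion flow} we mean a continuous positive solution $(n,u)$ of (\ref{laws}) on $[r_+,\infty)$ with $n\to n_\infty$ at infinity. Such a flow is regular on the future horizon, since $u^{t'}=1/(\sqrt{f+u^2}+u)$. Eliminating $u$ leaves the single equation
\begin{equation}\label{flux}
\mathcal F(r,n)\equiv r^2n^2\Big(\frac{h_\infty^2x^2}{h^2}-\Delta\Big)=J^2 .
\end{equation}

\section{Sonic point}\label{sec:sonic}

The speed of the fluid relative to a static observer is given by $v^2=u^2/(f+u^2)=1-h^2\Delta/(h_\infty x)^2$. Differentiating (\ref{flux}), we get
\begin{equation}\label{Fn}
\partial_n\mathcal F=2r^2n\Big(\frac{h_\infty^2x^2}{H^2}-\Delta\Big),
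\end{equation}
which has the sign of $v^2-a^2$.

Fix $r>r_+$ and put $\psi=\ln(x/\sqrt\Delta)$. By (E3), $\mathcal F$ tends to $0$ from above as $n\to0$, and to $-\infty$ as $n\to\infty$. By (E2) and (\ref{Fn}) it has one critical point $n_*(r)$, a nondegenerate maximum, at which
\begin{equation}
H(n_*)=h_\infty e^{\psi}.
\end{equation}
States with $n>n_*$ are subsonic and states with $n<n_*$ are supersonic. We write the maximum as $F(r)^2$, so that
\begin{equation}\label{FG}
F=rx\,g(\psi),\quad g^2=\max_n n^2\Big(\frac{h_\infty^2}{h^2}-e^{-2\psi}\Big).
\end{equation}
The function $g$ depends only on the EoS and $n_\infty$. At the maximum $g^2=n_*^2X(n_*)e^{-2\psi}$, while $dg^2/d\psi=2n_*^2e^{-2\psi}$. Hence $d\ln g/d\psi=1/X(n_*)$.

Next we express the factor $rx$ through $\psi$. Define
\begin{equation}
\sigma=\lambda^2-b=1+\alpha(1-\beta),\quad P=\lambda^2+\sigma(r-\lambda^2).
\end{equation}
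Then $\Delta=(x-\sigma)^2-\lambda^2$ and $d\psi/dr=-P/(x\Delta)<0$. Thus $\psi$ runs from $0$ at infinity to $\infty$ at the horizon, and
\begin{equation}
s=1-e^{-2\psi}
\end{equation}
runs from $0$ to $1$. From $sx^2=2\sigma x-\sigma^2+\lambda^2$ we find $sx-\sigma=P/x>0$ and $(sx-\sigma)^2=S^2$, where
\begin{equation}
S=\sqrt{(1-s)\sigma^2+s\lambda^2}.
\end{equation}
Therefore $x=(\sigma+S)/s$, and
\begin{equation}\label{A}
rx=\frac{4A(s)}{s^2},\quad A(s)=\tfrac14(\sigma+S)(\sigma+S+bs).
\end{equation}
For $\alpha=0$ we have $A=1$. The metric and the vector force therefore enter $F$ only through $A$. Differentiating (\ref{FG}) gives
\begin{equation}\label{dF}
\frac{d\ln F}{d\psi}=\frac1{X(n_*)}-\frac1U,\qquad U=\frac{rP}{(2r-b)\Delta}.
\end{equation}

We now determine $J$, by the choking argument familiar from the de Laval nozzle \cite{LL}. Every accretion flow has $J\leq F(r)$ for all $r>r_+$. By (\ref{Fn}) it is supersonic near the horizon, and it is subsonic at large $r$ because $u\to0$. By continuity $n=n_*$ at some radius, and there $J=F$. Hence
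\begin{equation}\label{min}
J=\min_{r>r_+}F(r).
\end{equation}

To construct a flow, we first check that the minimum is attained. At infinity $F\geq rx\,g(0)\to\infty$. At the horizon $Ue^{-2\psi}$ has a positive limit, while $X(n_*)e^{-2\psi}=a^2h_\infty^2/h(n_*)^2\to0$ because $n_*\to\infty$. By (\ref{dF}), $F$ increases strictly as $r$ approaches $r_+$. It thus has a minimum at some $r_*>r_+$, and we define $J$ by (\ref{min}).

Since the maximum at $n_*$ is nondegenerate, the function
\begin{equation}
Z(r,n)=\mathrm{sgn}(n-n_*)\sqrt{F^2-\mathcal F}
\end{equation}
is smooth for $r>r_+$. It has $\partial_nZ>0$ and runs from $-F$ to $\infty$ as $n$ runs from $0$ to $\infty$. The equation
\begin{equation}\label{Z}
Z(r,n)=\mathrm{sgn}(r-r_*)\sqrt{F(r)^2-J^2}
\end{equation}
therefore defines a continuous solution $n(r)$ of (\ref{flux}).

At large $r$ this solution has $n\geq n_*$, which is bounded away from zero. So $u\to0$, and (\ref{laws}) gives $n\to n_\infty$. At the horizon, $\mathcal F(r_+,n)$ increases from $0$ with positive derivative. By (\ref{FG}) its supremum is at least $\lim_{r\to r_+}F^2>J^2$. Equation (\ref{flux}) thus has a simple root at $r_+$. The implicit function theorem continues this root smoothly in $r$, and the continuation is the supersonic solution of (\ref{Z}). We have obtained an accretion flow.

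It remains to count the sonic points. Put $r-\lambda^2=\lambda(1+z^2)/(2z)$, where $z\in(0,1)$ increases with $\psi$. Then $\sqrt\Delta=\lambda(1-z^2)/(2z)$ and $x-\sqrt\Delta=\sigma+\lambda z$, so that
\begin{equation}\label{key}
\frac{U}{e^\psi-1}=\frac{r}{2r-b}\,\frac{1}{1-z^2}\Big[1+\frac{z(\lambda+\sigma z)}{\sigma+\lambda z}\Big].
\end{equation}
The first factor is nondecreasing in $z$, and the other two have positive derivatives. The product starts from $1/2$ at $z=0$. Consequently
\begin{equation}\label{Uineq}
\frac{d\ln U}{d\psi}>\frac{e^\psi}{e^\psi-1}>1+\frac1{2U}.
\end{equation}
Suppose that, wherever $H>h_\infty$, the EoS satisfies
\begin{equation}\label{cond}
\frac{d\ln X}{d\ln H}\leq\max\Big\{\frac{H}{H-h_\infty},\,1+\frac1{2X}\Big\}.
\end{equation}
At a critical point of $F$ we have $X=U$ and $H=h_\infty e^\psi$. Equations (\ref{dF}), (\ref{Uineq}) and (\ref{cond}) then give
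\begin{equation}
\frac{d^2\ln F}{d\psi^2}=\frac1U\Big(\frac{d\ln U}{d\psi}-\frac{d\ln X}{d\ln H}\Big)>0 .
\end{equation}
Every critical point is a nondegenerate minimum, so there is only one. The right side of (\ref{Z}) is then smooth, and so is the flow. Any accretion flow satisfies $Z=\pm\sqrt{F^2-J^2}$, with the minus sign near the horizon and the plus sign at large $r$. The sign can change only at $r_*$, so the flow is unique.

Condition (\ref{cond}) is clear for isothermal fluids, where $X$ is constant. For a polytrope, (\ref{poly}) gives
\begin{equation}
H=m\,(1+X)^{3/2}\Big(1-\frac{2-\gamma}{\gamma-1}X\Big)^{-1}.
\end{equation}
For $1<\gamma\leq2$ this is a convex function of $X$ with value $m$ at $X=0$. Hence $X\,dH/dX\geq H-m\geq H-h_\infty$, which implies (\ref{cond}). The second entry of the maximum covers every EoS with $d\ln a/d\ln n\leq(1-a^4)/(3-a^2)$. We have proved the following.

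\medskip\noindent\textbf{Result 1.} \emph{For every $\alpha\geq0$, $\beta\in[0,1]$, $n_\infty>0$ and admissible EoS, an accretion flow exists. All such flows are transonic and have the flux (\ref{min}). If (\ref{cond}) holds, the flow is unique, smooth on $[r_+,\infty)$, and has exactly one sonic point. This includes all isothermal fluids with $0<k<1$ and all polytropes with $1<\gamma\leq2$.}

\section{Test fluids}

For the isothermal EoS $p=ke$ we have $a^2=k$ and $h=h_\infty\hat n^k$, where $\hat n=n/n_\infty$. With $j=J/n_\infty$, Eq.~(\ref{flux}) becomes
\begin{equation}\label{iso}
x^2\hat n^{2-2k}-\Delta\hat n^2=\frac{j^2}{r^2}.
\end{equation}
For $k<1$ the sonic condition is $U=k/(1-k)$, that is, $k(2r-b)\Delta=(1-k)rP$. Expanding, we get
\begin{multline}\label{cubic}
2kr_*^3-\big[(1+3k)\lambda^2-(1-2k)b\big]r_*^2\\
+\lambda^2\big[(1+k)\alpha-(1-3k)b\big]r_*-k\alpha b\lambda^2=0 .
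\end{multline}
By Result~1 exactly one root exceeds $r_+$, so $r_*$ is the largest real root. The sonic density is given by $\hat n_*^{2k}=(1-k)x_*^2/\Delta_*$, and (\ref{iso}) yields
\begin{equation}\label{jiso}
j=\sqrt k\;r_*\,x_*^{1/k}\Big(\frac{1-k}{\Delta_*}\Big)^{\frac{1-k}{2k}} .
\end{equation}
We now specialize to the four fluids considered in \cite{AM}.

\subsection{Ultra-Stiff Fluid $(k=1)$}

This fluid lies on the boundary of (E1) and is solved directly. Evaluating (\ref{iso}) at the horizon fixes
\begin{equation}\label{stiff}
j=r_+x_+=r_+(r_+-b)=4A(1),
\end{equation}
and the density is
\begin{equation}
\hat n^2=\frac{(rx+r_+x_+)(r+r_+-b)}{r^2(r-r_-)} .
\end{equation}
The flow is subsonic outside the horizon and sonic on it. For $b=0$ it reduces to the solutions of \cite{PST,Babichev}. The vector force lowers the rate by the factor $1-b/r_+$.

\subsection{Ultra-Relativistic Fluid $(k=1/2)$}

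Here (\ref{cubic}) and (\ref{jiso}) become
\begin{gather}
2r_*^3-5\lambda^2r_*^2+\lambda^2(3\alpha+b)r_*-\alpha b\lambda^2=0,\\
j=\frac{r_*x_*^2}{2\sqrt{\Delta_*}} .
\end{gather}
Equation (\ref{iso}) is quadratic, and the whole flow is
\begin{equation}
\hat n=\frac{x^2\pm\sqrt{x^4-4j^2\Delta/r^2}}{2\Delta},
\end{equation}
with the upper sign for $r>r_*$ and the lower sign for $r<r_*$.

\subsection{Radiation Fluid $(k=1/3)$}

In this case
\begin{gather}
2r_*(r_*^2-3\lambda^2r_*+2\alpha\lambda^2)+b(r_*^2-\alpha\lambda^2)=0,\label{rad}\\
j=\frac{2\,r_*x_*^3}{3\sqrt3\,\Delta_*}.
\end{gather}
For $b=0$ the sonic point is the photon sphere, in agreement with \cite{KH}. For $b>0$ the left side of (\ref{rad}) is positive on the photon sphere, because $\alpha\lambda^2=r_+r_-<r_+^2$. The vector force therefore moves the sonic point inside the photon sphere. In both cases the accretion flow is transonic. The everywhere subsonic trajectories reported in \cite{AM} cannot cross the horizon with finite density.

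\subsection{Sub-Relativistic Fluid $(k=1/4)$}

Finally, we have
\begin{gather}
2r_*^3-(7\lambda^2-2b)r_*^2+\lambda^2(5\alpha-b)r_*-\alpha b\lambda^2=0,\\
j=\frac{3\sqrt3\,r_*x_*^4}{16\,\Delta_*^{3/2}} .
\end{gather}
For $b=0$ the sonic equation reduces to that of \cite{AM}.

\section{Black hole's Accretion Rate}

We return to a general admissible EoS. Each particle carries the conserved energy $h_\infty$ into the BH. Restoring $M$, the accretion rate is
\begin{equation}
\dot M=4\pi M^2h_\infty J .
\end{equation}
It is the same through every sphere, so the growth with $r$ reported in \cite{AM} does not occur in a steady flow.

Let $\dot M_S$ be the rate for the same fluid, $n_\infty$ and $M$ at $\alpha=0$, and put $F_S=4g/s^2$. Equations (\ref{FG}), (\ref{A}) and (\ref{min}) give the enhancement over GR as
\begin{equation}\label{E}
E\equiv\frac{\dot M}{\dot M_S}=\frac{\min_s\,[A(s)F_S(s)]}{\min_sF_S(s)} .
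\end{equation}
Let the upper and lower minima be attained at $s_*$ and $s_S$. Both lie in $(0,1)$, and $s_S=2/r_S$, where $r_S$ is the Schwarzschild sonic radius. Inserting each minimizer into the other minimum, we obtain
\begin{equation}\label{sand}
A(s_*)\leq E\leq A(s_S).
\end{equation}

\emph{Dependence on $\alpha$ and $\beta$.} Fix $s>0$. As $\alpha$ grows, $\sigma$ and $b$ do not decrease and $S$ increases strictly, so $A$ increases strictly. On the other hand,
\begin{gather}
\frac{\sigma}{\lambda^2}=1-\beta+\frac{\beta}{\lambda^2},\qquad
\frac{\sigma+bs}{\lambda^2}=(1-s)\frac{\sigma}{\lambda^2}+s,\nonumber\\
\frac{S^2}{\lambda^4}=(1-s)\frac{\sigma^2}{\lambda^4}+\frac{s}{\lambda^2}.
\end{gather}
None of these increases with $\alpha$, and the last decreases strictly. So $A/\lambda^4$ decreases strictly. The same expressions show that $A$ decreases strictly with $\beta$ when $\alpha>0$. Since the minimum in (\ref{E}) is attained, $E$ inherits all three properties.

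\emph{Range of $A$.} Let $\alpha>0$. The end values are
\begin{equation}
A(0)=\sigma^2,\qquad A(1)=\tfrac14r_+(r_+-b).
\end{equation}
Put $D=\sigma^2-\lambda^2$. If $D\leq0$, then $A$ is nondecreasing in $s$. If $D>0$, then $S$ falls from $\sigma$ to $\lambda$ as $s$ goes from $0$ to $1$. Substituting $s=(\sigma^2-S^2)/D$, we get
\begin{equation}
A=\frac{(\sigma+S)^2(D+b\sigma-bS)}{4D}.
\end{equation}
The derivative $dA/dS$ has the sign of $2D+b\sigma-3bS$. Thus the minimum of $A$ is always at an end point, and its maximum is
\begin{equation}\label{Amax}
A_{\max}=\begin{cases}
A(0), & D\geq b\sigma,\\[2pt]
A(1), & 2D\leq b(3\lambda-\sigma),\\[2pt]
\dfrac{(D+2b\sigma)^3}{27\,b^2D}, & \text{otherwise}.
\end{cases}
\end{equation}
Also, since $\sigma\geq1$,
\begin{equation}
S\leq\sigma+\frac{s(\lambda^2-\sigma^2)}{2\sigma}\leq\sigma+\frac{bs}2 .
\end{equation}
The arithmetic--geometric mean inequality then gives $A\leq(\sigma+bs/2)^2$.

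\emph{Optimality.} Keep $\alpha$ and $\beta$ fixed and consider the isothermal fluids.\footnote{Adding a constant to $e$ and subtracting it from $p$ changes neither $h(n)$ nor the flow. This freedom can be used to ensure $e\geq mn$ and $p\geq0$ for $n\geq n_\infty$, whatever $k$ and $\beta$.} By (\ref{key}), $U$ increases from $0$ to $\infty$ with $\psi$. The condition $U=k/(1-k)$ therefore makes $s_*$ and $s_S$ continuous increasing functions of $k$, each mapping $(0,1)$ onto itself. So $E$ is continuous in $k$, and by (\ref{sand}) it tends to $A(0)$ as $k\to0$ and to $A(1)$ as $k\to1$.

If $A$ has an interior maximum, choose $k$ so that $s_S$ is that point. Both $A$ and $F_S$ are stationary there. The sonic point is unique, so $s_*=s_S$ and $E=A_{\max}$. Together with (\ref{sand}), these statements prove our main result.

\medskip\noindent\textbf{Result 2.} \emph{Let $\alpha>0$ and $\beta\in[0,1]$. For every admissible EoS,}
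\begin{equation}\label{main}
\min\Big\{\sigma^2,\frac{r_+(r_+-b)}4\Big\}\leq E\leq A_{\max}.
\end{equation}
\emph{Every value strictly between these bounds is attained by an isothermal fluid. Moreover,}
\begin{equation}\label{simple}
E\leq\Big[1+\alpha\Big(1-\beta+\frac{\beta}{r_S}\Big)\Big]^2 .
\end{equation}
\emph{For a fixed fluid, $\dot M$ increases strictly with $\alpha$ and decreases strictly with the coupling $\beta$, while $\dot M/(1+\alpha)^2$ decreases strictly with $\alpha$. In particular $1<E<(1+\alpha)^2$.}
\medskip

The growth with $\alpha$ found in \cite{AM} thus holds for every admissible fluid at fixed $M$, and it is reversed at fixed ADM mass. Its size depends strongly on the vector force. For $\beta=0$, Eq.~(\ref{main}) gives $E\geq\lambda^2(1+\lambda)^2/4$. For $\beta=1$ it gives $E\leq\lambda(1+\lambda)^2/4$. The two ranges never overlap. At $\alpha=3$ they are $[9,16]$ and $[1,9/2]$.

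The upper bounds do not require spherical symmetry. Consider any smooth stationary flow of the same fluid whose streamlines come from rest at infinity. Equation (\ref{stream}) gives $-hu_t=h_\infty x/r$, and normalization gives $(u^r)^2\leq u_t^2-f$. Hence $n|u^r|\leq F(r)/r^2$ pointwise. Integrating over the sphere $r=r_*$ shows that the rate cannot exceed the spherical one.

\emph{Cold gas.} We finally take a polytrope with the MOG coupling, so that $\beta=1-a_\infty^2/(\gamma-1)$. We let $a_\infty\to0$ at fixed $\alpha$ and $\gamma$. Put
\begin{equation}
\psi_0=-\ln\beta=\frac{a_\infty^2}{\gamma-1}+O(a_\infty^4),\qquad \epsilon=\psi+\psi_0 .
\end{equation}
The sonic state at $\psi$ has $H=me^{\epsilon}$. By (\ref{poly}),
\begin{equation}
\epsilon=-\ln\Big(1-\frac{a^2}{\gamma-1}\Big)-\frac12\ln(1-a^2).
\end{equation}
Inverting this series gives $1/X=N/\epsilon+C-1+O(\epsilon)$, with
\begin{equation}
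N=\frac{\gamma+1}{2(\gamma-1)},\qquad NC=\frac1{2(\gamma-1)^2}+\frac14 .
\end{equation}
Expanding (\ref{A}) gives
\begin{equation}\label{lnA}
\ln A=2\alpha\epsilon+O(\epsilon^2).
\end{equation}
Using also $d\ln s^2/d\psi=2/\psi-2+O(\psi)$, we find
\begin{equation}\label{cold}
\frac{d\ln F}{d\psi}=\frac{N}{\psi+\psi_0}-\frac2\psi+K+O(\epsilon),
\end{equation}
where $K=C+1+2\alpha$. All remainders are analytic in $(\psi,\psi_0)$ near the origin. By Result~1, any positive zero of (\ref{cold}) is the sonic point. There are three cases.

For $\gamma<5/3$ we have $N>2$. Multiplying (\ref{cold}) by $\psi(\psi+\psi_0)$ and using the implicit function theorem, we find the zero $\psi=2\psi_0/(N-2)+O(\psi_0^2)$. The same expression holds at $\alpha=0$. By (\ref{sand}) and (\ref{lnA}), $E=1+2\alpha N\psi_0/(N-2)+O(\psi_0^2)$.

For $\gamma=5/3$ we have $N=2$ and $K=27/16+2\alpha$. The implicit function theorem in the variable $\psi/\sqrt{\psi_0}$ gives the zero $\psi=\sqrt{2\psi_0/K}+O(\psi_0)$. Up to an additive term independent of $\psi$ and $\alpha$,
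\begin{equation}
\ln F=2\ln\Big(1+\frac{\psi_0}{\psi}\Big)+K\psi+O(\psi^2+\psi_0).
\end{equation}
At the sonic point this equals $2\sqrt{2K\psi_0}+O(\psi_0)$. Subtracting the value at $\alpha=0$ gives $\ln E$.

For $\gamma>5/3$ we have $N<2$. There is then a $\psi_1>0$ such that (\ref{cold}) is negative whenever $\psi,\psi_0\leq\psi_1$. Hence $s_*>s_1\equiv1-e^{-2\psi_1}$ for small $a_\infty$. For $\beta$ near $1$ we have $D<0$, so $A$ increases with $s$, and (\ref{sand}) gives $E\geq A(s_1)$. As $\beta\to1$, this bound tends to a number greater than $1$.

\medskip\noindent\textbf{Result 3.} \emph{Let $\alpha>0$ and $a_\infty\to0$. For $1<\gamma<5/3$,}
\begin{equation}
E=1+\frac{2(\gamma+1)\,\alpha\,a_\infty^2}{(\gamma-1)(5-3\gamma)}+O(a_\infty^4).
\end{equation}
\emph{For $\gamma=5/3$,}
\begin{equation}\label{53}
E=1+\frac92\Big(\sqrt{1+\frac{32\alpha}{27}}-1\Big)a_\infty+O(a_\infty^2).
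\end{equation}
\emph{For $5/3<\gamma\leq2$, $\liminf E>1$.}
\medskip

If the vector force is dropped, (\ref{lnA}) is replaced by $\ln A=2\ln(1+\alpha)-\alpha\psi/(1+\alpha)+O(\psi^2)$. The constant $K$ stays positive, and the same argument gives $E\to(1+\alpha)^2$ for $\gamma\leq5/3$. This is the Bondi rate for the ADM mass, as in \cite{CS,John}. As an example, take $\gamma=5/3$, $a_\infty=10^{-3}$ and $\alpha=2$, which is within the range adopted for supermassive BHs in \cite{Perez}. The neutral model predicts $E\approx9$, whereas (\ref{53}) gives $E\approx1.004$.

\section{Conclusion}

We have solved steady spherical accretion onto the SH-MOG BH with the vector force acting on the fluid. For a general admissible EoS, the whole effect of MOG on the rate is contained in the elementary function $A(s)$. The flow is unique for all isothermal fluids and for polytropes with $1<\gamma\leq2$. For isothermal fluids the rate follows in closed form from a cubic equation.

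The accretion rate increases with $\alpha$ at fixed Keplerian mass, and Eq.~(\ref{main}) gives the optimal range of this increase. Equation (\ref{simple}) shows where it comes from: the thermal part of the enthalpy, and the depth of the sonic point in the potential well. Both are small for a cold gas with $\gamma\leq5/3$, which accretes almost as it does in GR. At fixed $\alpha$, a large enhancement requires a relativistically hot or a stiff fluid.

These conclusions apply to a test fluid with a conserved charge per particle. They also treat the vector field as massless, as the SH-MOG solution does, so the sonic radius must be much smaller than the range of that field. We have not addressed the stability of the flow, its backreaction, or the rotation of the BH.

\section{Declaration of Competing Interest}
There are no competing interests to declare.

\section{Data availability}
This work is analytic and involves no data.

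\end{document}
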